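# Sharp quantum energy inequalities for interacting quantum fields in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a state-independent quantum energy inequality in every 1+1-dimensional Wightman theory whose stress tensor has canonical dimension. It holds on all spacelike and null lines, and hence for spacetime averages. The bound is the optimal conformal one, evaluated at the ultraviolet central charge, and does not depend on masses or couplings. The dimension hypothesis is necessary as well as sufficient. We also prove Wall's strengthened quantum null energy condition without conformal symmetry. Finally, we prove the energy density bound directly, at all couplings, in the sine-Gordon model with $\beta^2<4\pi$ and in the $P(\varphi)_2$ models.

## 1. Introduction and results

### Previous results

A quantum energy inequality (QEI) is a state-independent lower bound on a local average of the stress tensor. QEIs are well understood for free fields. The main question is whether they survive interactions. In two dimensions the following is known.

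- Flanagan [Fl] and Fewster–Hollands [FH] found the optimal bounds for the massless scalar and for conformal field theories (CFTs).
- QEIs hold in the massive Ising model [BCF] and in a class of integrable models with constant scattering matrix. For other integrable models there are one-particle results [BCM].
- Fröb and Cadamuro [FC] proved a worldline QEI for the sine-Gordon model with $\beta^2<4\pi$. It holds for a class of quasi-free states, and its constant depends on the spacetime cutoff of the interaction. They leave null averages and non-Gaussian states open.
- The quantum null energy condition (QNEC) [CF, Fa] and the quantum dominant energy condition [W2, HLM] are general, but their lower bounds depend on the state.
- Fliss and Rolph [FR] derived bounds on the null component from the QNEC, by physical arguments about entropy. They obtain the constant of [FH] from a strengthened QNEC [W1], which had been established for CFTs and holographic theories [KL].

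I know of no previous QEI for the energy density, valid in general states, in a model with momentum-dependent scattering.

### Setting

Consider a Wightman theory on $\mathbb R^{1,1}$ with unique vacuum $\Omega$ and Wightman domain $\mathcal D_0$. Put $u=t-x$ and $v=t+x$. Translations are $e^{i(uP+v\bar P)}$, with $P,\bar P\ge0$ and $H=P+\bar P$. Let $\mathcal D=C^\infty(H)$.

For a positive operator $K$, let $\Pi_E$ be its spectral projection onto $[0,E]$. For a form $B$, write $\|B\|_{K,E}=\|\Pi_EB\Pi_E\|$.

Write $T=T_{uu}$, $\bar T=T_{vv}$ and $\Theta=T_{uv}$, so that $T_{00}=T+\bar T+2\Theta$. We make two assumptions.

**(S) $T_{\mu\nu}$ is a stress tensor.** It is a hermitian symmetric tensor field of the theory, with zero vacuum expectation, and
$$\partial_vT+\partial_u\Theta=0=\partial_u\bar T+\partial_v\Theta .$$
For $\psi\in\mathcal D_0$ and $\chi\in C_c^\infty$ equal to 1 near 0, we have $\int_{t=0}\chi(x/R)\langle T+\Theta\rangle_\psi\,dx\to\langle P\rangle_\psi$ as $R\to\infty$. The same holds for $\bar T$ and $\bar P$.

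**(D) $T_{\mu\nu}$ has dimension two.** The $T_{\mu\nu}(0)$ exist as continuous forms on $\mathcal D$, and $\|T_{\mu\nu}(0)\|_{H,E}\le C(1+E)^2$.

Condition (D) is an energy bound in the sense of Fredenhagen–Hertel [FrH], with the exponent given by dimensional analysis. It carries no sign information, since $-T_{\mu\nu}$ satisfies it too.

We will see that on a null line
$$\langle\Omega,T(u,0)T(0,0)\Omega\rangle=\frac{c}{8\pi^2(u-i0)^4}.$$
Null separation means zero invariant distance, so $c$ is the ultraviolet central charge. Define $\bar c$ from $\bar T$ in the same way, and put $\kappa=c/12\pi$.

### New results

**Theorem 1.** *Assume (S) and (D). For every unit vector $\psi\in\mathcal D$, real $f\in C_c^\infty(\mathbb R)$ and smooth nonincreasing $\sigma$,*
$$\int f(u)^2\,\big\langle T-\sigma'(u)\Theta\big\rangle_\psi(u,\sigma(u))\,du\ \ge\ -\frac{c}{12\pi}\int f'^2 .\tag{1}$$
*For constant $\sigma$, the right side is the exact infimum over $\psi$, for every $f$. The same statements hold with $u,T,c$ and $v,\bar T,\bar c$ exchanged. In particular, at every time $t$,*
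$$\int f(x)^2\langle T_{00}(t,x)\rangle_\psi\,dx\ \ge\ -\frac{c+\bar c}{12\pi}\int f'^2 .\tag{2}$$
*Conversely, if (S) holds and (2) holds on $\mathcal D_0$ with some finite constant, then (D) holds.*

Integrating (2) over $t$ gives the spacetime QEI
$$\langle T_{00}(F^2)\rangle_\psi\ge-\frac{c+\bar c}{12\pi}\iint(\partial_xF)^2\,dt\,dx .$$
The constant in (2) cannot be lowered, since it is optimal for CFTs [FH].

For the next theorem, suppose the wedges $\{u'>u,\ v'<v\}$ carry an isotonous, translation covariant family of von Neumann algebras $\mathcal M(u,v)$, with $\Omega$ cyclic and separating. Suppose that $T(F)$, for real $F$, has a self-adjoint closure. This closure should be affiliated with $\mathcal M(u,v)$ when $F$ is supported in the wedge, and with $\mathcal M(u,v)'$ when $F$ is supported in the opposite wedge.

Fix $v$ and a unit vector $\psi\in\mathcal D$. Let $S_{\rm rel}(u)$ be the relative entropy of $\psi$ with respect to $\Omega$ on $\mathcal M(u,v)$. As usual, the vacuum-subtracted entanglement entropy $S$ is defined, up to a constant, by
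$$S'=-2\pi\int_u^\infty\langle T\rangle_\psi-S_{\rm rel}' .$$

**Theorem 2.** *Assume (S), (D) and $c>0$. On any open interval where $S_{\rm rel}$ is finite,*
$$2\pi\langle T\rangle_\psi\ \ge\ S''+\frac6c\,(S')^2$$
*as distributions.*

The third theorem concerns concrete models and does not assume (S) or (D) for the interacting theory. Let $H_0$ be an unperturbed Hamiltonian with density $\rho_0$, and let $O$ be an interaction density. Put
$$E(\ell)=\inf\operatorname{spec}\Big(H_0+\int_0^\ell O\,dx\Big),\qquad \rho_{\rm vac}=\limsup_{\ell\to\infty}\frac{E(\ell)}\ell .$$
The canonical time-zero energy density is $\rho=\rho_0+O-\rho_{\rm vac}$. It contains no cutoff.

**Theorem 3.** *In each of the following cases $\rho_{\rm vac}$ is finite, and for all real $f\in C_c^\infty$ and unit vectors $\psi$,*
$$\int f^2\langle\rho\rangle_\psi\,dx\ \ge\ -\frac{c+\bar c}{12\pi}\int f'^2 .\tag{3}$$

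*(a) The unperturbed theory is a unitary, diffeomorphism covariant CFT with central charges $c,\bar c$. The field $O$ is a finite sum of mutually local hermitian scalar primaries $O_i$, of dimensions $0<\Delta_i<1$, with $\|O_i(0)\|_{H_0,1}<\infty$. The vector $\psi$ is any vector of finite energy. This case includes the sine-Gordon model $O=\lambda\,{:}\cos\beta\varphi{:}$, with $c=\bar c=1$, for all real $\lambda$ and $0<\beta^2<4\pi$.*

*(b) The unperturbed theory is the free field of mass $m>0$, and $c=\bar c=1$. The interaction is $O={:}Q(\varphi){:}$, where $Q$ is a polynomial of degree at least four that is bounded below. The vector $\psi$ is any finite-particle vector with Schwartz wave functions.*

Theorem 3 is proved directly. I do not verify (S) and (D) in the infinite-volume representations of these models. I also do not extend the timelike worldline bound of [FC]. Section 6 shows that no worldline bound can depend on the theory only through $c$ and $\bar c$.

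### Method

A boost turns (D) into a bound involving $P$ alone, so $T$ restricts to null lines. The Lüscher–Mack argument [LM] then gives a Virasoro algebra on each null line of the massive theory, as expected on physical grounds [CTT]. As in [Fl, FH], diffeomorphisms can be used to remove energy.

The new step is to apply these diffeomorphisms to Wall's variational quantity [W2], the least null energy compatible with given data in a wedge. This quantity satisfies a Riccati inequality in $u$ and is monotone in $v$. Together these two facts control the interaction term $\Theta$.

## 2. Two operator estimates

We use two standard facts.

- If $\|B\|_{K,E}\le M(1+E)^r$, then $(1+K)^{-r-1}B(1+K)^{-r-1}$ is bounded. This follows by summing over dyadic spectral intervals.
- The vectors $X\Omega$, with $X$ a polynomial in the fields localised in any fixed open set, are dense in $\mathcal D$ for all the graph norms (Reeh–Schlieder).

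Write $\hat h(p)=\int h(s)e^{ips}ds$.

**Lemma 1.** *Let $B(h)=\int h(s)e^{isK}Be^{-isK}ds$. Suppose that*
$$\|B(h)\|_{K,E}\le M(1+k)(1+E)^r\|h\|_1\quad\text{whenever }\operatorname{supp}\hat h\subset[-k,k].$$
*Then for every real $a$,*
$$\|(1+K)^aB(h)(1+K)^{-a-r}\|\le M|h|_{a,r},$$
*where $|\cdot|_{a,r}$ is a Schwartz seminorm independent of $B$ and $K$.*

*Proof.* Let $Q_n=1_{[n,n+1)}(K)$. Then $Q_{n+j}B(h)Q_n=Q_{n+j}B(h_j)Q_n$, where $\hat h_j$ is $\hat h$ smoothly cut off to $[j-2,j+2]$. For fixed $j$ these blocks are mutually orthogonal. Their weighted sum therefore has norm at most $M\|h_j\|_1$ times a polynomial in $|j|$. The numbers $\|h_j\|_1$ decrease rapidly, so we can sum over $j$. ∎

The next estimate follows an idea of Buchholz [Bu].

**Lemma 2.** *Suppose $a$ and $a^*$ preserve $C^\infty(K)$, and $a$ lowers $K$ by at least $d>0$. Then*
$$\|a\|_{K,E}^2\le(E/d)\,\|[a,a^*]\|_{K,E}.$$

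*Proof.* We have $\|a\Pi_E\|^2\le\|a^*\Pi_{E-d}\|^2\le\|a\Pi_{E-d}\|^2+\|[a,a^*]\|_{K,E}$. Iterate, and use $a\Pi_E=0$ for $E<d$. ∎

## 3. The stress tensor on a null line

We assume (S) and (D) in Sections 3–5. The boosts $U_R$, $R>0$, satisfy
$$U_RPU_R^*=RP,\qquad U_R\bar PU_R^*=\bar P/R,\qquad U_RT(u,v)U_R^*=R^2T(Ru,v/R),$$
and $\Theta$ is a scalar. Put $H_\varepsilon=P+\varepsilon\bar P$. Boosting (D) with $R=\sqrt\varepsilon$ gives
$$\|T(0)\|_{H_\varepsilon,E}+\varepsilon\|\Theta(0)\|_{H_\varepsilon,E}\le C(\sqrt\varepsilon+E)^2.\tag{4}$$
Letting $\varepsilon\to0$ between vectors of bounded energy, we obtain
$$\|T(0)\|_{P,p}\le Cp^2\qquad(p>0).\tag{5}$$

Thus $T(u,v)$ extends to a continuous form on $\mathcal D_P=C^\infty(P)$. By Lemma 1,
$$\tau_v(h)=\int h(u)T(u,v)\,du$$
maps $\mathcal D_P$ continuously into itself, and is strongly continuous in $v$. It is therefore a strong limit of spacetime-smeared fields, and commutes with fields at spacelike separation. If $\operatorname{supp}g$ lies below $\operatorname{supp}k$, then
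$$[\tau_v(g),\tau_{v'}(k)]=0\qquad(v'\le v).\tag{6}$$
For $v'<v$ this is locality, and the case $v'=v$ follows by continuity. We write $\tau=\tau_0$. Results for $\tau$ transfer to $\tau_v$ by translation.

Boost covariance makes $\|1_{[0,p]}(P)T(0)\Omega\|^2$ proportional to $p^4$. This gives the two-point function stated in Section 1, and
$$\|\tau(h)\Omega\|^2=\frac{c}{48\pi^2}\int_0^\infty p^3|\hat h|^2dp\le C\|h'\|_2\|h''\|_2.\tag{7}$$

**Lemma 3.** *For $\psi\in\mathcal D$, the functions $\langle T\rangle_\psi$ and $\langle\Theta\rangle_\psi$ are smooth and bounded. They tend to zero as $u\to\pm\infty$ at fixed $v$.*

*Proof.* Smoothness and boundedness follow from (D). Let $B$ be $T$ or $\Theta$. By density we may take $\psi=X\Omega$, with $X$ spacelike to the relevant end of the line. There $\langle B\rangle_\psi=\langle X^*X\Omega,B(u,v)\Omega\rangle$.

By boost covariance, $P$ has absolutely continuous spectrum on $(\ker P)^\perp$. By the Riemann–Lebesgue lemma, it suffices to show that $\eta_B=(1+H)^{-4}B(0)\Omega$ is orthogonal to $\ker P$.

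For $T$ this follows from (5). For $\Theta$, conservation gives $\bar P\eta_\Theta=-P\eta_{\bar T}$. So the component of $\eta_\Theta$ in $\ker P$ is a multiple of $\Omega$. It vanishes because $\langle\Theta\rangle_\Omega=0$. ∎

**Lemma 4.** *On $\mathcal D_P$, for Schwartz functions $f,g$,*
$$[\tau(f),\tau(g)]=i\tau(fg'-f'g)-\frac{i\kappa}2\int fg'''.\tag{8}$$

*Proof.* **Step 1.** We show that $[\tau(f),\tau(g)]=[P,\tau(g)]$ when $f,g\in C_c^\infty$ and $f=1$ near $\operatorname{supp}g$. By (6), one such $f$ suffices.

Choose $F\in C_c^\infty(\mathbb R^2)$ with $\int F\,dv=g$. Let $A=\frac12\alpha(t)\chi(x)\in C_c^\infty(\mathbb R^2)$, where $\int\alpha=1$ and $\chi=1$ on a large interval. By (S) and locality, $\iint A\,(T+\Theta)\,du\,dv$ has the same commutator with $T(F)$ as $P$ does.

The same is true when the whole configuration is shrunk by $\sqrt\varepsilon$, keeping $\int\alpha=1$. After a boost, this says that
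$$J_\varepsilon=\iint A(u,v)\,(T+\varepsilon\Theta)(u,\varepsilon v)\,du\,dv$$
has the same commutator as $P$ with $T_\varepsilon=\iint F(u,v)T(u,\varepsilon v)\,du\,dv$, on $\mathcal D_0$.

As $\varepsilon\to0$, $T_\varepsilon\to\tau(g)$ strongly on $\mathcal D_0$. The $T$ part of $J_\varepsilon$ tends strongly to $\tau(f)$, where $f=\int A\,dv$ equals 1 near $\operatorname{supp}g$.

The $\Theta$ part is an integral of translates of $\varepsilon\Theta$ smeared along the flow of $H_\varepsilon$. By (4) and Lemma 1 it stays bounded on each vector of $\mathcal D_0$. Its matrix elements on $\mathcal D_0$ are $O(\varepsilon)$, so it tends weakly to zero. Each term of the commutator pairs it with a strongly convergent vector, so it drops out in the limit.

**Step 2.** By (6) and Lemma 1, $f\mapsto[\tau(f),T(0)]$ is a distribution of finite order supported at 0, with values in continuous forms on $\mathcal D_P$. Write it as $\sum_jf^{(j)}(0)O_j$. Boost covariance gives $U_RO_jU_R^*=R^{3-j}O_j$, hence
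$$\|O_j\|_{P,p}=C_jp^{3-j}.$$
The left side is nondecreasing in $p$, so $O_j=0$ for $j>3$.

The forms $O_j$ commute weakly with the fields in some open region. By Reeh–Schlieder, a form with this property vanishes if it annihilates $\Omega$. Now $O_3$ is bounded and $O_3\Omega$ is boost invariant. A boost-invariant vector lies in $\ker P\cap\ker\bar P=\mathbb C\Omega$. So $O_3$ is a scalar.

**Step 3.** Let $O_j(u)$ denote the translates. The identity $[\tau(f),\tau(f)]=0$ reads
$$\int f^2\big(O_0-\tfrac12O_1'+\tfrac12O_2''\big)=\int f'^2O_2 .$$
Rapidly oscillating $f$ give $O_2=0$, and then $O_0=\frac12O_1'$. By Step 1, $O_0=-iT'$. So $B=O_1+2iT$ is independent of $u$.

Averaging over $u$ gives $\langle\phi,B\Omega\rangle=\langle1_{\{0\}}(P)\phi,B\Omega\rangle$. This is zero because $\|B\|_{P,p}=O(p^2)$. Hence $B=0$. This proves (8) up to the value of the scalar $O_3$, which (7) fixes. ∎

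The commutation relation improves the quadratic bound (5) to a linear one. Put $N=1+P$.

**Lemma 5.** *For every real $a$, $\|N^a\tau(h)N^{-a-1}\|$ is bounded by a Schwartz seminorm of $h$.*

*Proof.* Let
$$b(k)=\sup\{\|\tau(h)\|_{P,1}:\ h\text{ Schwartz},\ \|h\|_1\le1,\ \operatorname{supp}\hat h\subset[-k,k]\}.$$
This function is nondecreasing, and it is bounded by (5).

Suppose that $\|h\|_1\le1$ and that $\hat h$ is supported in $[k/4,k]$ or in $[-k,-k/4]$. One of $\tau(h)$ and $\tau(\bar h)$ lowers $P$ by at least $k/4$. The function $h\bar h'-h'\bar h$ has Fourier support in $[-k,k]$. Also $\|h^{(j)}\|_\infty\le Ck^{j+1}$. So Lemma 2 and (8) give
$$\|\tau(h)\|_{P,1}^2\le C\big(k\,b(k)+k^3\big).$$

Now split a general $h$ in the definition of $b(k)$ into smooth dyadic frequency pieces of this kind. Their $L^1$ norms are uniformly bounded. The low-frequency remainder stays bounded in $L^1$ and tends to zero uniformly. By Lemma 3 its contribution tends weakly to zero. Summing over the scales $2^{-j}k$, and using monotonicity of $b$, gives
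$$b(k)\le C\sqrt{k\,b(k)}+Ck^{3/2}.$$
Hence $b(k)\le Ck$ for $k\le1$, and so for all $k$.

A boost now gives $\|\tau(h)\|_{P,p}\le Ckp\|h\|_1$ when $\operatorname{supp}\hat h\subset[-k,k]$. Apply Lemma 1 with $r=1$. ∎

In particular $\tau_v(h)$ is a continuous form on $\mathcal Q=D(P^{1/2})$. From now on, test functions are real and states are unit vectors.

## 4. Removing energy by diffeomorphisms

For $h>0$ put
$$q(h)=\frac\kappa4\int\frac{h'^2}h=\kappa\int\big((\sqrt h)'\big)^2 .$$

**Lemma 6.** *Let $J$ be an open interval. Let $h>0$ satisfy $h-1\in C_c^\infty(J)$ and $\int(1/h-1)=0$. There is a finite product $W$ of unitaries $e^{i\tau_v(g)}$, $g\in C_c^\infty(J)$, such that $W\mathcal Q=\mathcal Q$ and*
$$\langle P\rangle_{W\phi}=\langle P\rangle_\phi+\langle\tau_v(h-1)\rangle_\phi+q(h)\qquad(\phi\in\mathcal Q).\tag{9}$$
*Each factor preserves $\langle\tau_{v'}(k)\rangle$ when $v'\le v$ and $\operatorname{supp}k$ lies above $J$.*

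*Proof.* We have $[N,\tau(g)]=i\tau(g')$. By Lemma 5 and Nelson's commutator theorem [RS, Theorem X.37], $\tau(g)$ is essentially self-adjoint on every core for $N$.

Let $N_\delta=N(1+\delta N)^{-1}$. Then $[N_\delta,\tau(g)]=i(1+\delta N)^{-1}\tau(g')(1+\delta N)^{-1}$, so $\|[N_\delta,\tau(g)]\phi\|\le C\|N_\delta\phi\|$. Gronwall's inequality gives
$$\|N_\delta e^{is\tau(g)}\phi\|\le e^{C|s|}\|N_\delta\phi\|.$$
So $e^{is\tau(g)}$ is bounded on $D(P)$, and by interpolation on $\mathcal Q$.

Let $\phi\in D(P)$ and $\phi_s=e^{is\tau(g)}\phi$. Let $h_s$ solve $\partial_sh_s=h_sg'-h_s'g$ with $h_0=h$. Thus $h_s\partial_u$ is the push-forward of $h\partial_u$ by the flow of $g$. By (8) and a direct computation,
$$\frac d{ds}\big\langle P+\tau(h_s-1)\big\rangle_{\phi_s}=\frac\kappa2\int h_sg''',\qquad \frac d{ds}q(h_s)=\frac\kappa2\int h_s'g''.$$
The two derivatives cancel.

The diffeomorphism $u\mapsto u+\int_{-\infty}^u(1/h-1)$ is compactly supported in $J$ and pushes $h\partial_u$ to $\partial_u$. It is a finite product of flows, because flows generate a normal subgroup of the simple group $\mathrm{Diff}_c(J)$ [Th]. This proves (9) on $D(P)$, and by continuity on $\mathcal Q$. The last assertion follows from (6) by the same differentiation. ∎

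Given $f\in C_c^\infty$, choose a bump $\gamma\ge0$ of integral 1 with support disjoint from that of $f$. For $\Lambda>0$, the function
$$h_\Lambda=\Lambda f^2+\frac1{1+\mu\gamma},\qquad \mu=\int\frac{\Lambda f^2}{1+\Lambda f^2}\le|\operatorname{supp}f|,\tag{10}$$
satisfies the hypotheses of Lemma 6. By dominated convergence, $q(h_\Lambda)/\Lambda\to\kappa\int f'^2$. Use $P\ge0$ in (9), divide by $\Lambda$ and let $\Lambda\to\infty$. This gives the null inequality
$$\langle\tau_v(f^2)\rangle_\phi\ge-\kappa\int f'^2\qquad(\phi\in\mathcal Q).\tag{11}$$

We next need weights that do not vanish at infinity. Let $\mathcal K$ be the space of real smooth $h$ with $h'\in C_c^\infty$. Fix $\chi\in C_c^\infty$ equal to 1 near 0, and put $\chi_R=\chi(\cdot/R)$.

**Lemma 7.**

1. *For $h\in\mathcal K$, the limit $\tau_v(h)=\lim_R\tau_v(h\chi_R^2)$ exists as a form on $\mathcal Q$.*
2. *Suppose $h_n\in\mathcal K$ are uniformly bounded, vanish on a common half-line, and satisfy $\|h_n'\|_2+\|h_n''\|_2\to0$. Then $\langle\tau_v(h_n)\rangle_\phi\to0$ for all $\phi\in\mathcal Q$.*
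3. *$\tau_v(1)=P$.*
4. *For $\psi\in\mathcal D$ there is a smooth function $G$ with $\partial_uG=-\langle T\rangle_\psi$, $\partial_vG=\langle\Theta\rangle_\psi$ and*
$$\langle\tau_v(h)\rangle_\psi=h(-\infty)\langle P\rangle_\psi+\int h'(u)G(u,v)\,du\qquad(h\in\mathcal K).\tag{12}$$

Thus $G=\int_u^\infty\langle T\rangle_\psi$, with the integral defined by the cutoff $\chi_R^2$.

*Proof.* **Parts 1 and 2.** A boost of Lemma 5 gives $\tau_v(\chi_R^2)\le C(P+1/R)$. Let $h\in C_c^\infty$ and $M\ge2\|h\|_\infty$. Apply (11) to $f=\chi_R\sqrt{M\pm h}$ and let $R\to\infty$:
$$|\langle\tau_v(h)\rangle_\phi|\le CM\langle P\rangle_\phi+C\|h'\|_2^2/M.\tag{13}$$
If $h$ is supported in a half-line, take $X$ spacelike to that half-line. By (7),
$$|\langle X\Omega,\tau_v(h)X\Omega\rangle|\le C\|X^*X\Omega\|\,(\|h'\|_2\|h''\|_2)^{1/2}.\tag{14}$$
These vectors are dense in $\mathcal Q$. So (13) and (14) prove part 2 for compactly supported $h_n$.

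Every $h\in\mathcal K$ is a sum of two elements that each vanish on a half-line. For such an element, the case just proved applies to $h(\chi_R^2-\chi_{R'}^2)$ and gives part 1. Both (13) and (14) pass to the limit, which gives part 2 in general.

**Parts 3 and 4.** Conservation provides a function $G$ with the stated derivatives, unique up to a constant. The difference $\langle\tau_v(h)\rangle_\psi-\int h'G$ vanishes for compactly supported $h$. For general $h\in\mathcal K$ it is independent of $v$. Indeed, by Lemma 3,
$$\langle\tau_v(h\chi_R^2)-\tau_{v'}(h\chi_R^2)\rangle_\psi=\int_{v'}^v\!\!\int(h\chi_R^2)'\langle\Theta\rangle_\psi\ \longrightarrow\ \int_{v'}^v\!\!\int h'\langle\Theta\rangle_\psi .$$
So $\tau_v(1)=\tau(1)$, and a choice of the constant gives (12) with $\tau(1)$ in place of $P$.

It remains to identify $\tau(1)$. Take $\psi=X\Omega$ with $X$ localised in a bounded region. Take $h\in\mathcal K$ rising from 0 to 1. Then
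$$\int h'(s)G(u+s,v)\,ds=\langle\tau_v(h(\cdot-u))\rangle_\psi=\langle\tau(1)\rangle_\psi-\langle\tau_v(1-h(\cdot-u))\rangle_\psi .$$
Set $(u,v)=(-x,x)$. As $x\to-\infty$, the operator $\tau_v(h(\cdot-u))$ becomes spacelike to $X$. Its expectation is then the inner product of $X^*X\Omega$ with a spatial translate of the vector $\tau(h)\Omega$. This vector exists by (7) and is orthogonal to $\Omega$, so the expectation tends to zero by clustering.

The same argument applies to $1-h$ as $x\to+\infty$, and to $\langle T\rangle_\psi$ at both ends. So along $t=0$, $G$ tends to $0$ on the left and to $\langle\tau(1)\rangle_\psi$ on the right. Since $\partial_xG=\langle T+\Theta\rangle_\psi$, (S) gives $\langle\tau(1)\rangle_\psi=\langle P\rangle_\psi$. Density and (13) finish the proof. ∎

**Lemma 8.** *Let $h\in\mathcal K$ be positive and equal to 1 near $[b,\infty)$. For $\phi\in\mathcal Q$ and $\delta>0$, there is a finite product $W$ of unitaries $e^{i\tau_v(g)}$, $g\in C_c^\infty(-\infty,b)$, with*
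$$\langle P\rangle_{W\phi}\le\langle\tau_v(h)\rangle_\phi+q(h)+\delta .$$

*Proof.* Let $\lambda=h(-\infty)$. Choose a positive $w\in\mathcal K$ with $w=1$ near $-\infty$, $w=\lambda$ on $[-1,\infty)$, and $\int_{-\infty}^0(1/w-1)=0$. Choose a bump $\gamma$ of integral 1 supported in $(-\infty,-1)$. Put
$$\frac1{h_R(u)}=\frac1{h(u)}+\frac1{w(u/R)}-\frac1\lambda-\frac\nu R\gamma(u/R),\qquad \nu=\int_{-\infty}^0\Big(\frac1h-\frac1\lambda\Big)+\int_0^\infty\Big(\frac1h-1\Big).$$
For large $R$, $h_R$ satisfies the hypotheses of Lemma 6 with $J=(-\infty,b)$. We have $q(h_R)=q(h)+O(1/R)$, and Lemma 7(2) applies to $h_R-h$. By Lemma 7(3), the right side of (9) for $h_R$ therefore tends to $\langle\tau_v(h)\rangle_\phi+q(h)$. ∎

## 5. The Riccati inequality

### Proof of (1) and (2)

Fix $\psi\in\mathcal D$. Let $\mathcal C(a,v)$ be the set of unit vectors $\phi\in\mathcal Q$ such that
$$\langle\tau_{v'}(k)\rangle_\phi=\langle\tau_{v'}(k)\rangle_\psi\quad\text{for all }v'\le v,\ k\in C_c^\infty(a,\infty).$$
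We use only three properties of these sets.

- (i) They contain $\psi$, and they grow as $a$ increases or $v$ decreases.
- (ii) Vectors in $\mathcal C(a,v)$ agree with $\psi$ on $\tau_v(k)$ for $k\in C_c^\infty(a,\infty)$.
- (iii) $\mathcal C(a,v)$ is invariant under $e^{i\tau_v(g)}$ for $g\in C_c^\infty(-\infty,a)$. This follows from Lemma 6.

Define
$$e(a,v)=\inf\{\langle P\rangle_\phi:\phi\in\mathcal C(a,v)\}.$$
By (i), $0\le e\le\langle P\rangle_\psi$. Also $e$ is nonincreasing in $a$ and nondecreasing in $v$.

Let $a<b$, and let $h\in\mathcal K$ be positive with $\operatorname{supp}h'\subset(a,b)$. Take $\phi\in\mathcal C(a,v)$. By (ii) and Lemma 7,
$$\langle\tau_v(h)\rangle_\phi=h(a)\langle P\rangle_\phi+\int h'G ,$$
where $G$ belongs to $\psi$. Apply Lemma 8 to $\phi$ and $h/h(b)$. By (i) and (iii), $W\phi\in\mathcal C(b,v)$. Taking the infimum over $\phi$ gives
$$h(b)\,e(b,v)-h(a)\,e(a,v)\le\int_a^b\Big(h'G(u,v)+\frac{\kappa h'^2}{4h}\Big)du .\tag{15}$$
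By approximating $h'$ in $L^2$, (15) extends to every smooth positive $h$ on $[a,b]$.

Put $\tilde e(u)=e(u,\sigma(u))$ and $\tilde G(u)=G(u,\sigma(u))$. Since $\sigma$ is nonincreasing, $\tilde e$ is nonincreasing and $\tilde e(b)\le e(b,\sigma(a))$. Use (15) with $v=\sigma(a)$ and $h(u)=\exp(s(u-a))$, and let $b\downarrow a$. At every point where $\tilde e$ is differentiable,
$$-\tilde e'\ \ge\ s(\tilde e-\tilde G)-\kappa s^2/4\qquad\text{for all }s\in\mathbb R.\tag{16}$$

Where $f\ne0$, choose $s=2f'/f$ and multiply by $f^2$:
$$-f^2\tilde e'\ge(f^2)'(\tilde e-\tilde G)-\kappa f'^2 .$$
This also holds where $f=0$. The singular part of the measure $d\tilde e$ is nonpositive, so
$$\int(f^2)'\tilde e=-\int f^2\,d\tilde e\ \ge\ \int(f^2)'(\tilde e-\tilde G)-\kappa\int f'^2 .$$
The terms containing $\tilde e$ cancel, leaving $\int(f^2)'\tilde G\ge-\kappa\int f'^2$. Since $-\tilde G'=\langle T-\sigma'\Theta\rangle_\psi$, this is (1).

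The hypotheses are symmetric under $x\mapsto-x$, which gives the mirror statement. For $\sigma(u)=2t-u$ the two statements add up to (2).

### Optimality on null lines

Take $h_\Lambda$ from (10), its unitary $W$ from Lemma 6, and $\phi=W^{-1}\Omega$. Put $h_0=1/(1+\mu\gamma)$. Then (9) reads
$$0=\Lambda\langle\tau_v(f^2)\rangle_\phi+\langle\tau_v(h_0)\rangle_\phi+q(h_\Lambda).$$
By Lemma 8 and $P\ge0$, we have $\langle\tau_v(h_0)\rangle_\phi\ge-q(h_0)$, and $q(h_0)$ is bounded in $\Lambda$. So
$$\langle\tau_v(f^2)\rangle_\phi\le-\kappa\int f'^2+o(1).$$
Since $\mathcal D$ is dense in $\mathcal Q$, the infimum over $\mathcal D$ is as stated. ∎

### Proof of Theorem 2

The operator $\tau_v(g)$ is a strong limit, on the common core $\mathcal D$, of operators $T(F)$ with $F$ supported on either chosen side of the null line. By strong resolvent convergence, $e^{i\tau_v(g)}$ lies in $\mathcal M(a,v)$ if $\operatorname{supp}g\subset(a,\infty)$. It lies in $\mathcal M(a,v)'$ if $\operatorname{supp}g\subset(-\infty,a)$.

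Redefine $\mathcal C(a,v)$ as the set of $\phi\in\mathcal Q$ that induce the same state as $\psi$ on $\mathcal M(a,v)$. Properties (i)–(iii) still hold. Taking $\sigma$ constant and optimising (16) over $s$ gives
$$-\partial_ue\ge(e-G)^2/\kappa$$
as measures.

For this $e$, the formula of Ceyhan and Faulkner [CF], in the form of [Fa, Theorem 1], states that
$$S_{\rm rel}(a)=S_{\rm rel}(b)+2\pi\int_a^be(u,v)\,du$$
wherever $S_{\rm rel}$ is finite. Hence $S'=2\pi(e-G)$, and
$$2\pi\langle T\rangle_\psi-S''=-2\pi\,\partial_ue\ge\frac{(S')^2}{2\pi\kappa}=\frac6c(S')^2.\qquad∎$$

## 6. Necessity of (D), and timelike lines

**The converse in Theorem 1.** For $\psi\in\mathcal D_0$, the expectation value of a Wightman field is a smooth tempered function. So (2) makes sense without (D).

Let $E\ge1$. Choose $k\in C_c^\infty$ with $|k|\le\frac12$ and $\hat k\ne0$ on $[-2,2]$. Apply (2) to $f=\chi_R\sqrt{1\pm k(E(y-\cdot))}$ and let $R\to\infty$. By (S),
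$$\Big|\int k(E(y-x))\langle T_{00}(0,x)\rangle_\psi\,dx\Big|\le\langle H\rangle_\psi+CE\qquad\text{for all }y.$$

If $\psi$ has energy at most $E$, then $x\mapsto\langle T_{00}\rangle_\psi$ has Fourier support in $[-2E,2E]$. On such functions, convolution with $Ek(E\,\cdot)$ is inverted by a kernel whose $L^1$ norm is independent of $E$. Thus $|\langle T_{00}\rangle_\psi|\le CE^2$.

Boosts give the same bound for $R^2T+R^{-2}\bar T+2\Theta$ with $R=\frac12,1,2$, and hence for each component. These vectors are dense among the vectors of bounded energy. Polarisation and dyadic summation now give (D). This completes the proof of Theorem 1. ∎

**There is no timelike analogue.** For the free field of mass $m$, add $\xi(\partial_\mu\partial_\nu-\eta_{\mu\nu}\Box)\varphi$ to the canonical stress tensor. This adds $\xi\partial_x^2\varphi$ to $T_{00}$, and (S) still holds. So does (D), because the annihilation parts of $\partial\varphi$ and $m\varphi$ have norm $O(E)$ on states of energy at most $E$. The central charges are $c=\bar c=1+12\pi\xi^2$, independently of $m$.

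Take a coherent state with classical field $-\xi\cosh mx$ in a large double cone. Its energy density on the line $x=0$ is $-m^2\xi^2/2$ throughout the cone. Letting $m\to\infty$ rules out any worldline bound that depends only on $c$, $\bar c$ and the sampling function.

## 7. Proof of Theorem 3

### 7.1 Perturbed conformal theories

In this subsection $H=H_0$, and $T,\bar T$ belong to the CFT. Write $O(g)=\int g(x)O(0,x)\,dx$. The idea is to evaluate the interacting Hamiltonian on a nearly null slice, and then straighten that slice by a conformal map.

**Step 1: a form bound.** We claim that for $\max_i\Delta_i<s<1$,
$$\|(1+H)^{-s/2}O(g)(1+H)^{-s/2}\|\le C(\|g\|_1+\|g\|_2).\tag{17}$$
It suffices to treat one primary, of dimension $\Delta$. Dilation covariance gives $\|O(0)\|_{H,E}=CE^\Delta$.

Choose a Schwartz function $\alpha$ such that $B(x)=\int\alpha(t)O(t,x)\,dt$ lowers the energy by at least $\frac18$, and agrees with $O(0,x)$ for energy losses in $[\frac14,1]$. Cut $\alpha$ off smoothly at $|t|\le|x-x'|/4$. The truncated operators at $x$ and $x'$ commute, and Lemma 1 controls the tails. Hence
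$$\|[B(x),B(x')^*]\|_{H,1}\le C(1+|x-x'|)^{-2}.$$
Lemma 2 gives $\|\int gB\|_{H,1}\le C\|g\|_2$. After a dilation,
$$\|\Pi_{E/4}\,O(g)\,1_{(E/2,E]}(H)\|\le CE^{\Delta-1/2}\|g\|_2 .$$
Blocks between equal or adjacent dyadic intervals are bounded by $CE^\Delta\|g\|_1$. Summing over $E=2^j$ proves (17). In particular $H+\int_0^\ell O$ is a semibounded form sum.

**Step 2: curved slices.** Let $\theta$ be smooth on $[0,\ell]$ with $|\theta'|<1$. We claim that on $C^\infty(H)$,
$$H+\int_0^\ell O(t=\theta(x),x)\,dx\ \ge\ E(\ell).\tag{18}$$

Choose $\eta>0$ with $|\theta'|\le1-5\eta$. Divide $[0,\ell]$ into cells of length $d$, with midpoints $x_i$. Let $\delta_d$ be a fixed smooth probability density, rescaled to have support in $[-\eta d,\eta d]$. For $0\le r\le1$ put
$$V_i(r)=d\iint\delta_d(t-r\theta(x_i))\,\delta_d(x-x_i)\,O(t,x)\,dt\,dx,\qquad H_r=H+\sum_iV_i(r).$$
By Lemma 1, the $V_i(r)$ and their $r$-derivatives are bounded relative to $(1+H)^s$. So $H_r$ is self-adjoint on $D(H)$.

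For each $r$ the $V_i(r)$ are mutually spacelike. Therefore, as forms on $D(H)$,
$$\partial_rH_r=i[H_r,Y_r],\qquad Y_r=\sum_i\theta(x_i)V_i(r).$$
Let $E_r=\inf\operatorname{spec}H_r$, and choose unit vectors with $(H_r-E_r)\phi_n\to0$. They are bounded in $D(H)$, so $\langle\partial_rH_r\rangle_{\phi_n}\to0$. Taylor's formula gives $E_{r'}\le E_r+C(r'-r)^2$, with $C$ independent of $r$ and $r'$. Hence $E_r$ is constant.

Now let $d\to0$. At $r=0$, the sum $\sum V_i$ is a time average of forms $O(g_d)$, with $g_d$ bounded in $L^1\cap L^2$. It converges to $\int_0^\ell O$ in each norm $\|\cdot\|_{H,E}$, because $O(t,x)$ is continuous in that norm. By (17) it converges in the form norm of $H$, so the constant $E_r$ tends to $E(\ell)$. At $r=1$, the expectation values converge to those of the left side of (18). This proves (18).

**Step 3: straightening the slice.** We use the standard transformation laws on $\mathcal D_c=C^\infty(L_0+\bar L_0)$; see [FH, AGT]. Let $U,V$ be compactly supported diffeomorphisms of $\mathbb R$, possibly composed with increasing affine maps. Put $a=1/U'$ and $b=1/V'$. There is a unitary $W$ preserving $\mathcal D_c$ such that, in null coordinates,
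$$\begin{aligned}\langle H\rangle_{W\psi}&=\int a\langle T\rangle_\psi+\int b\langle\bar T\rangle_\psi+q(a)+\bar q(b),\\ \langle O_i(U(u),V(v))\rangle_{W\psi}&=(a(u)b(v))^{\Delta_i/2}\langle O_i(u,v)\rangle_\psi .\end{aligned}\tag{19}$$
Here $\bar q$ is $q$ with $\bar c$ in place of $c$. For $\psi\in\mathcal D_c$, the functions $\langle T\rangle_\psi$ and $\langle\bar T\rangle_\psi$ are integrable.

Let $f\neq0$, let $I\supset\operatorname{supp}f$ be a bounded open interval, and put $w=1+\Lambda f^2$. For $x\in I$ set $a(-x)=w(x)$ and $b(x)=1/w(x)$. Extend $a$ as in (10). Outside $I$ set $1/b(v)=1-\gamma(v/\Lambda)$, where $\gamma\in C_c^\infty(1,\infty)$, $0\le\gamma\le\frac12$ and $\int\gamma=\int f^2$.

For large $\Lambda$, both $a$ and $b$ come from compactly supported diffeomorphisms. Moreover $b\le2$ and $q(a)/\Lambda\to\kappa\int f'^2$. By dominated convergence,
$$\frac{\bar q(b)}\Lambda=\frac{\bar c}{12\pi}\int\frac{\Lambda f^2f'^2}{(1+\Lambda f^2)^3}+O(\Lambda^{-2})\to0 .$$

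The image of the time-zero segment $I$ is a spacelike curve, and $ab=1$ along it. The spatial coordinate of this curve increases at the rate $\frac12(w+1/w)$. Apply (18), suitably translated, to $W\psi$ and use (19):
$$\Lambda\Big(\int f^2\big\langle T+\tfrac12O\big\rangle_\psi dx+\kappa\int f'^2\Big)+o(\Lambda)\ \ge\ E(\ell_\Lambda),$$
where
$$\ell_\Lambda=\frac12\int_I\Big(w+\frac1w\Big)=\frac\Lambda2\int f^2+O(1).$$
Since $\ell_\Lambda$ is continuous in $\Lambda$, we can let $\Lambda\to\infty$ along a sequence that realises the upper limit defining $\rho_{\rm vac}$. This gives
$$\int f^2\big\langle T+\tfrac12(O-\rho_{\rm vac})\big\rangle_\psi dx\ge-\kappa\int f'^2 .$$
Adding the mirror inequality proves (3) on $\mathcal D_c$. The smeared fields are form-bounded by $H$, so (3) extends to all vectors of finite energy.

**Step 4: $\rho_{\rm vac}$ is finite.** The trial vector $\Omega$ gives $E(\ell)\le0$. By (17), $H+k\int_0^1O\ge-C_k$ for each $k>0$.

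Take an even $\chi\in C_c^\infty$ equal to 1 on $[-1,1]$. Use (19) with $a=b=h_\Lambda/(1+\Lambda)$, where $h_\Lambda$ is given by (10) with $f=\chi$. Choose $U,V$ to be the identity on $[-1,1]$. Letting $\Lambda\to\infty$ gives
$$\rho_0(\chi^2)+k\int_0^1O\ge-C_k'.$$
Add the translates of this inequality by $j=0,\dots,n-1$. Choose $k$ so that $w_n=\sum_j\chi(\cdot-j)^2\le k-1$ for all $n$. The bound of [FH] for the weight $k-w_n$ gives $\rho_0(w_n)\le kH+Cn$. Hence $E(n)\ge-Cn$.

**Step 5: the sine-Gordon model.** The fields ${:}e^{\pm i\beta\varphi}{:}$ are mutually local primaries of the compact free boson [AGT], of dimension $\Delta=\beta^2/4\pi$. Only the energy bound remains to be checked.

Up to normalisation, such a field $V$ at the origin is a unitary charge shift times a product over the modes of both chiralities. The factor for mode $n\ge1$ is $e^{za^*}e^{-za}$, where $[a,a^*]=1$ and $z^2=\Delta/n$.

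Let $D_y=e^{y(a^*-a)}$ be the unitary displacement operator. Normal ordering both sides shows that, for $0<r<1$,
$$r^{a^*a}e^{za^*}e^{-za}r^{a^*a}=\exp\Big(\frac{r^2z^2}{1+r^2}\Big)\,D_y\,r^{2a^*a}D_y,\qquad y=\frac{rz}{1+r^2}.$$
Put $L=L_0+\bar L_0$ and $r=e^{-n\varepsilon}$. For $0<\varepsilon\le1$ we get
$$\|e^{-\varepsilon L}Ve^{-\varepsilon L}\|\le C\exp\Big(2\Delta\sum_{n\ge1}\frac1{n(e^{2n\varepsilon}+1)}\Big)\le C\varepsilon^{-\Delta}.$$
So $\|V\|_{L,E}\le CE^\Delta$ for $E\ge1$.

Write $2L=H+K$, where $K$ is the special conformal generator. A dilation gives the same bound with $L$ replaced by $H+R^{-2}K$, uniformly in $R\ge1$. Hence
$$|\langle\phi,V\psi\rangle|\le C\|(1+H+R^{-2}K)^2\phi\|\,\|(1+H+R^{-2}K)^2\psi\| .$$
Let $R\to\infty$ on $\mathcal D_c$, which is a core for $H^2$. This gives $\|V\|_{H,1}<\infty$ and completes the proof of (a). ∎

### 7.2 The $P(\varphi)_2$ models

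Write ${:}\cdot{:}_\mu$ for Wick ordering at mass $\mu$. For a polynomial $Q$ that is bounded below, let $\epsilon(Q)=\lim E(\ell)/\ell$, computed with the interaction ${:}Q{:}_m$. This limit exists and is finite [GRS1]. We use two further facts due to Guerra, Rosen and Simon.

**(A) Position-dependent interactions.** For adjacent bounded intervals $I_i$ and polynomials $Q_i$ that are bounded below,
$$H_0+\sum_i\int_{I_i}{:}Q_i(\varphi){:}_m\ \ge\ \sum_i|I_i|\,\epsilon(Q_i).$$
This is the argument of [GRS1]. Call the left side $H'$, and put $H_\ell(Q_i)=H_0+\int_0^\ell{:}Q_i{:}_m$. Nelson's symmetry gives
$$\langle\Omega,e^{-\ell H'}\Omega\rangle=\Big\langle\Omega,\prod_ie^{-|I_i|H_\ell(Q_i)}\Omega\Big\rangle.$$
Bound each factor by its norm and let $\ell\to\infty$. The ground state of $H'$ is not orthogonal to $\Omega$, so the inequality follows.

**(B) Scaling and mass shift** [GRS2]. For $\eta>0$, define the polynomial $Q_\eta$ by
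$${:}Q_\eta+\tfrac12m^2\varphi^2{:}_m-\frac{m^2}{8\pi}=\eta^2\Big({:}Q+\tfrac12m^2\varphi^2{:}_{m\eta}-\frac{m^2}{8\pi}\Big).$$
Then $\epsilon(Q_\eta)=\eta^2\epsilon(Q)$. The polynomial $Q_\eta$ describes the same model with all masses multiplied by $\eta$, rewritten as a perturbation of the free field of mass $m$.

Let $h$ be as in Lemma 6, with $J$ bounded. Let $y(x)$ be the compactly supported diffeomorphism with $y'=1/h$, and $x(y)$ its inverse. The canonical transformation
$$\varphi(y)\mapsto\varphi(x(y)),\qquad\pi(y)\mapsto(h\pi)(x(y))$$
is implemented by a Bogoliubov unitary $W$. Indeed, it is a product of flows generated by operators $\int g\,{:}\pi\varphi'{:}$. Their pair-creation kernels are proportional to $\hat g(k+k')(\omega k'+\omega'k)/\sqrt{\omega\omega'}$, where $\omega=\sqrt{k^2+m^2}$. These kernels are square integrable, so Shale's criterion [Sh] applies.

The covariance of $\varphi$ is $-\frac1{2\pi}\log(m|x-x'|)$ plus a continuous function. Comparing the variances of mollified fields therefore gives, for any polynomial $F$,
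$$\big\langle{:}F(\varphi(y)){:}_{mh(x)}\big\rangle_{W\psi}=\big\langle{:}F(\varphi(x)){:}_m\big\rangle_\psi,\qquad y=y(x).\tag{20}$$

Next define
$$\mathsf k(x)=\lim_{x'\to x}\Big[\tfrac12\big(\pi(x)\pi(x')+\varphi'(x)\varphi'(x')\big)+\frac1{2\pi(x-x')^2}\Big].$$
The short-distance expansion of the Bessel function $K_0$ gives $\langle\mathsf k\rangle_\Omega=m^2/8\pi$. Hence
$$\rho_0=\mathsf k+\tfrac12m^2{:}\varphi^2{:}_m-\frac{m^2}{8\pi}.$$
Transforming the subtraction produces a Schwarzian derivative:
$$\langle\mathsf k(y)\rangle_{W\psi}=h^2\langle\mathsf k(x)\rangle_\psi-\frac1{12\pi}\{x,y\},\qquad-\frac1{12\pi}\int\{x,y\}\,dy=\frac1{24\pi}\int\frac{h'^2}h\,dx.\tag{21}$$

The normal-ordered, point-split energy density in $W\psi$ is a continuous kernel that decays rapidly along the diagonal. Mollify the fields with a Gaussian $\delta_\varepsilon$ and integrate over $y$. The result is $\langle d\Gamma(\omega|\hat\delta_\varepsilon|^2)\rangle_{W\psi}$. By monotone convergence,
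$$\langle H_0\rangle_{W\psi}=\int\langle\rho_0\rangle_{W\psi}\,dy<\infty .$$

Combining (20) and (21) gives
$$\int h\langle\rho_0\rangle_\psi dx+\int_Jh\langle{:}Q{:}_m\rangle_\psi dx+\frac1{24\pi}\int\frac{h'^2}h=\Big\langle H_0+\int_J{:}Q_{h(x(y))}(\varphi(y)){:}_m\,dy\Big\rangle_{W\psi}.$$
By (20), the Wick powers have continuous expectation values in $W\psi$. We may therefore approximate $h(x(y))$ by step functions on the right side, and apply (A) and (B). The right side is then at least
$$\int_Jh^2\epsilon(Q)\,dy=\rho_{\rm vac}\int_Jh\,dx .$$
Take $h=h_\Lambda$ from (10), divide by $\Lambda$, and let $\Lambda\to\infty$. This gives
$$\int f^2\langle\rho\rangle_\psi\,dx\ge-\frac1{6\pi}\int f'^2,$$
which is (3). ∎
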